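# Global solutions of the two-component Hunter–Saxton equation and a characterization of its multi-solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine all global smooth solutions with positive density and infinite mass on both half-lines of the two-component Hunter–Saxton (2-HS) equation with linear dispersion and negative coupling. No decay, periodicity or growth condition is imposed. Each solution is fixed by the path of a single particle. We find a necessary and sufficient spectral condition on this path and recover the solution from it by a determinant formula. The smooth $N$-soliton solutions of Feng, Lou and Yao correspond to reflectionless potentials. We prove that they are the only global solutions that are exponentially localized at one instant.

## 1. Introduction

Hunter and Saxton [1] introduced the equation $u_{txx}+2u_xu_{xx}+uu_{xxx}=0$ to describe waves in nematic liquid crystals. Its two-component extension with linear dispersion,

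$$m_t+um_x+2mu_x-\sigma\rho\rho_x=0,\qquad \rho_t+(\rho u)_x=0,\qquad m=\kappa-u_{xx},\tag{1.1}$$

governs short waves of the two-component Camassa–Holm equation [2, 3]. We take $\kappa,\sigma>0$, rescale $x$ and $u$ so that $\kappa=2$, and write $\sigma=4b^2$ with $b>0$. This is the equation solved in [4], where it appears as (2.8). Equation (1.3) of that preprint is printed with the opposite sign of $\sigma$.

By (1.1), the quantity $u_{tx}+uu_{xx}+\frac12u_x^2-4u+\frac\sigma2\rho^2$ depends on $t$ alone. The change of frame

$$u\to u(x-a(t),t)+a'(t),\qquad \rho\to\rho(x-a(t),t)\tag{1.2}$$

subtracts $4a'(t)$ from it. It is therefore enough to study

$$u_{tx}+uu_{xx}+\tfrac12u_x^2-4u+\tfrac\sigma2(\rho^2-1)=0,\qquad \rho_t+(\rho u)_x=0.\tag{1.3}$$

By a *global solution* we mean a real solution $(u,\rho)\in C^\infty(\mathbb R^2)$ of (1.3) such that

$$\rho>0,\qquad \int_{-\infty}^0\rho\,dx=\int_0^\infty\rho\,dx=\infty\quad\text{for all }t .$$

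These conditions say that the usual hodograph transformation is a diffeomorphism of the plane.

Several families of exact solutions are known. Feng, Lou and Yao [4] obtained the $N$-soliton solution in terms of Casorati determinants, and Matsuno [5] treated the opposite sign of $\sigma$. Hori, Tanaka, Maruno and Ohta [6] found a second bilinear form and an integrable semi-discretization. Sheng, Feng and Yu [7] gave Gram determinant solutions and a full discretization. Hou and Fan [8] constructed algebro-geometric solutions of the hierarchy. Each of these families depends on finitely many parameters. Wave breaking and global existence for periodic data were studied by Moon and Liu [9], and explicit formulas for general data exist when $\kappa=0$ [10, 11].

To our knowledge, the set of all global solutions has not been described for $\kappa\ne0$, and no converse to the $N$-soliton theorem is known. We supply both. Theorem 3.3 gives every global solution by a determinant containing a free function, together with the exact condition on that function. Theorem 4.3 shows that exponential localization at one instant forces a global solution to be an $N$-soliton.

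We use the particle label as the evolution variable and time as the variable of a Schrödinger operator. This operator is already visible in the proof of Theorem 1 of [6]. The resulting flow is the negative KdV flow [12], whose Green's function form was exploited by Killip and Vişan [13]. Weyl functions have been used to construct KdV and Toda flows with non-decaying data [14, 15]. We also rely on a finite-interval formula of Pöschel and Trubowitz [16], a Phragmén–Lindelöf argument in the spirit of Bennewitz [17], and Marchenko's description of reflectionless potentials [18].

Section 2 proves uniqueness and the necessity of the spectral condition. Section 3 constructs the solutions, Section 4 characterizes the multi-solitons, and Section 5 contains concluding remarks.

## 2. Hodograph transformation and Weyl functions for the two-component Hunter–Saxton equation

For a global solution, put

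$$dy=2b(\rho\,dx-\rho u\,dt),\qquad s=t,\qquad r=\frac1{2b\rho},\qquad V=b^2+2u.\tag{2.1}$$

Our $y$ is $2b$ times that of [4]. We have $x_y=r$, $x_s=u$ and $u_x=r_s/r$, and the curves $y=\text{const}$ are the particle paths. Equation (1.3) becomes

$$V_y=2r_s,\qquad 2rr_{ss}-r_s^2-4Vr^2+1=0.\tag{2.2}$$

This system is invariant under the reflection $(y,s)\to(-y,-s)$. The functions $w_\pm=(r_s\mp1)/(2r)=\frac12u_x\mp b\rho$ satisfy

$$\partial_sw_\pm+w_\pm^2=V,\qquad w_--w_+=1/r,\qquad w_++w_-=r_s/r.\tag{2.3}$$

Differentiating (2.2) gives $r_{sss}=4Vr_s+2V_sr$. It follows that, for $z\neq0$, the linear equations

$$\Psi_s=\begin{pmatrix}0&1\\V-z&0\end{pmatrix}\Psi,\qquad 
\Psi_y=B\Psi,\quad B=\frac1z\begin{pmatrix}\frac12r_s&-r\\ \frac12r_{ss}-r(V-z)&-\frac12r_s\end{pmatrix},\tag{2.4}$$

for $\Psi=(\psi,\psi_s)^{\mathsf T}$ are compatible. With $\bar w=(w_++w_-)/2$,

$$B=r\begin{pmatrix}0&0\\1&0\end{pmatrix}+\frac{B_1}z,\qquad B_1=r\begin{pmatrix}\bar w&-1\\w_+w_-&-\bar w\end{pmatrix},\qquad B_1\binom1{w_\pm}=\pm\frac12\binom1{w_\pm}.\tag{2.5}$$

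The slope $\mu=\psi_s/\psi$ therefore obeys

$$\mu_y=r+\frac rz(\mu-w_+)(\mu-w_-).\tag{2.6}$$

Let $T(y,s,z)$ solve $T_y=BT$ with $T|_{y=0}=I$. Then $\det T=1$, and $T$ is an entire function of $1/z$ of exponential type. Moreover,

$$T|_{z=\infty}=\begin{pmatrix}1&0\\D&1\end{pmatrix},\qquad D(y,s)=\int_0^yr(y',s)\,dy'.\tag{2.7}$$

Now consider $H_y=-\partial_s^2+V(y,\cdot)$. For real test functions, (2.3) gives
$$\int(\varphi_s^2+V\varphi^2)\,ds=\int(\varphi_s-w_+\varphi)^2ds.$$
Thus $H_y\ge0$, and it is in the limit point case at both ends [19].

Let $M_\pm(y,s,z)$ be the slopes of the Weyl solutions, that is, of the solutions of $H_y\psi=z\psi$ that are square integrable at $\pm\infty$. We use the following standard facts (see [20, Ch. 9]).

- The functions $\pm M_\pm$ are Herglotz functions, holomorphic off $[0,\infty)$. They are the limits of the corresponding functions with a Dirichlet condition at $s=\pm L$ as $L\to\infty$.
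- As $p\to+\infty$, $M_\pm(y,s,-p^2)=\mp p+o(1)$, locally uniformly in $s$.
- The pair $M_\pm|_{s=0}$ determines the potential (the Borg–Marchenko theorem).
- With $e_\pm=(1,M_\pm)^{\mathsf T}$ taken at $s=0$, the matrix
$$\mathbb M_y=\frac{e_+e_-^{\mathsf T}+e_-e_+^{\mathsf T}}{2(M_--M_+)}$$
is a Herglotz function. Its measure $\Sigma_y$ is nonnegative and locally finite.

We write $\nu=(\Sigma_0)_{11}$. It is the spectral measure defined by the resolvent kernel,
$$(H_0-z)^{-1}(0,0)=\frac1{M_--M_+}=\int\frac{d\nu(\lambda)}{\lambda-z}.$$
A smooth real function $V_0$ is called *admissible* if $H_0=-\partial_s^2+V_0\ge0$ and

$$\int_{[0,1]}e^{c/\lambda}\,d\nu(\lambda)<\infty\qquad\text{for every }c>0.\tag{2.8}$$

In particular, $V_0$ is admissible whenever the spectrum of $H_0$ has a positive lower bound.

Sturm comparison with the positive solutions $\exp\int w_\pm\,ds$ of $H_y\psi=0$ shows that

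$$M_+\le w_+<w_-\le M_-\qquad(z<0).\tag{2.9}$$

The first lemma needs no assumption on $V$ or $r$ at infinity.

**Lemma 2.1.** *For $z\notin[0,\infty)$, the functions $M_\pm$ satisfy (2.6). At each fixed $s$,*

$$T\binom1{M_\pm|_{y=0}}=e^{\pm y/2z}d_\pm\binom1{M_\pm},\qquad d_\pm=\exp\Big(-\frac1z\int_0^yr(M_\pm-w_\pm)\,dy'\Big).\tag{2.10}$$

**Proof.** Fix $y$ and put $z=-p^2$ with $\operatorname{Re}p>0$. Let $\Theta^0$ and $\Theta^y$ be the Weyl solutions at $+\infty$ of $H_0$ and $H_y$, written as vectors and normalized by $\psi(0)=1$. By compatibility, $T\Theta^0$ and $\Theta^y$ solve the same equation in $s$. Hence $W(p)=\det(T\Theta^0,\Theta^y)$ is independent of $s$.

If $\operatorname{Re}p\ge1$, then $z$ has distance at least $1$ from $[0,\infty)$, and $T$ is bounded in $p$ for each $s$. Evaluating $W$ at $s=0$ and using the Herglotz representation, we see that $f=p^{-n}W$ is bounded on this half-plane for some $n$. Evaluating at $s=a>0$ gives $W=O(p^2e^{-2ap})$ as $p\to+\infty$.

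Apply the Phragmén–Lindelöf theorem to $e^{a(p-1)}f$, first in the two quadrants of the half-plane and then in the whole half-plane. We obtain
$$|f(p)|\le e^{-a(\operatorname{Re}p-1)}\sup|f|.$$
Since $a$ is arbitrary, $W\equiv0$.

Thus $T\Theta^0$ is a nonzero multiple of the Weyl solution, and $M_+$ satisfies (2.6). The first row of $B$ gives the factor in (2.10). The proof for $M_-$ is the same. ∎

**Theorem 2.2.** *Let $(V,r)$ be a smooth solution of (2.2) on $\mathbb R^2$ with $r>0$. Then $V_0=V(0,\cdot)$ is admissible, and it determines $(V,r)$ uniquely.*

**Proof.** *Admissibility.* Take $s=0$. Equation (2.10) and $\det T=1$ give $\mathbb M_y=T\mathbb M_0T^{\mathsf T}$. Since $T$ is holomorphic near $(0,\infty)$ and real on it, Stieltjes inversion yields

$$d\Sigma_y=T\,d\Sigma_0\,T^{\mathsf T}\quad\text{on }(0,\infty).\tag{2.11}$$

Also $\nu(\{0\})=0$, because $1/(M_--M_+)\le r$ for $z<0$ by (2.9).

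Fix $c>0$ and let $z=\lambda>0$. Write a real solution of $\Psi_y=B\Psi$ as $\alpha(1,w_+)^{\mathsf T}+\beta(1,w_-)^{\mathsf T}$. By (2.5), for $|y|\le c$,
$$\Big|\alpha_y-\frac\alpha{2\lambda}\Big|+\Big|\beta_y+\frac\beta{2\lambda}\Big|\le C(|\alpha|+|\beta|),$$
with $C$ independent of $\lambda$. Hence $\alpha^2-\beta^2$ is nondecreasing in $y$ if $\lambda\le\lambda_0$ and $\lambda_0$ is small.

If $|\alpha|\ge|\beta|$ at $y=0$, this inequality persists on $[0,c]$, and there $(\alpha^2)_y\ge(\lambda^{-1}-4C)\alpha^2$. Otherwise $|\beta|\ge|\alpha|$ on $[-c,0]$, and $\beta^2$ grows at the same rate as $y$ decreases. So there is $C'>0$ such that
$$|T(c,0,\lambda)v|^2+|T(-c,0,\lambda)v|^2\ge C'e^{c/\lambda}|v|^2\qquad(v\in\mathbb R^2,\ 0<\lambda\le\lambda_0).$$
Together with (2.11), this gives
$$C'\int_{(0,\lambda_0]}e^{c/\lambda}d\nu\le\operatorname{tr}(\Sigma_c+\Sigma_{-c})\big((0,\lambda_0]\big)<\infty,$$
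which proves (2.8).

*Uniqueness.* Fix $y$ and $s$. For $z=-\varepsilon$ with $0<\varepsilon\le1$, equations (2.3), (2.6) and (2.9) imply
$$\partial_yM_\pm\le r-\varepsilon^{-1}|M_\pm-w_\pm|.$$
By monotonicity in $z$, $M_\pm(-\varepsilon)$ lies between $M_\pm(-1)$ and $w_\pm$. Integration therefore gives

$$\Big|\int_0^y|M_\pm(-\varepsilon)-w_\pm|\,dy'\Big|\le C\varepsilon.\tag{2.12}$$

By (2.9), the limits $M_\pm^0=M_\pm(0-)$ are finite and $M_-^0-M_+^0\ge1/r$. The Herglotz representation then takes the form
$$\pm(M_\pm(z)-M_\pm^0)=z\int_{(0,\infty)}\frac{d\nu_\pm(\lambda)}{\lambda(\lambda-z)},\qquad \nu_\pm\ge0 .$$
On the three rays $\arg z=\pm\pi/3,\ \pi$ we have $2|\lambda-z|\ge\lambda+|z|$. Along them, $M_\pm(z)\to M^0_\pm$ as $z\to0$, and
$$|M_\pm(z)-w_\pm|\le2|M_\pm(-|z|)-w_\pm|.$$
By (2.12), $d_\pm$ and $1/d_\pm$ remain bounded as $z\to0$ on these rays.

Let $(\tilde V,\tilde r)$ be a second solution with the same $V_0$. From (2.10),
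$$\tilde TT^{-1}=\begin{pmatrix}1&1\\\tilde M_+&\tilde M_-\end{pmatrix}\begin{pmatrix}\tilde d_+/d_+&0\\0&\tilde d_-/d_-\end{pmatrix}\begin{pmatrix}1&1\\M_+&M_-\end{pmatrix}^{-1}.$$
The left side is an entire function of $1/z$ of exponential type. It is bounded on three rays that cut the plane into sectors of opening $2\pi/3$. By the Phragmén–Lindelöf and Liouville theorems it is constant.

The constant is given by (2.7), so $\tilde M_+=M_++\tilde D-D$. Letting $z\to-\infty$, we find $\tilde D=D$. Since $r=D_y$ and $V=V_0+2D_s$, the two solutions coincide. ∎

## 3. General global solution of the two-component Hunter–Saxton equation

Let $V_0$ be admissible. Denote by $\lambda_j$ and $\phi_j^0$ the Dirichlet eigenvalues and normalized real eigenfunctions of $-\partial_s^2+V_0$ on $[-L,L]$. All $\lambda_j$ are positive, since $\lambda_1$ is nonnegative and strictly decreasing in $L$. Define the Gram-type Fredholm determinant

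$$\Delta_L(y,s)=\det\Big(\delta_{ij}+(e^{y/\lambda_i}-1)\int_s^L\phi_i^0\phi_j^0\,ds'\Big)_{i,j\ge1}.\tag{3.1}$$

We use the following result of Pöschel and Trubowitz [16, Chs. 4 and 5]. Let $\xi_j$ be real with $\sum j^2\xi_j^2<\infty$, and let $\phi_j[V]$ be the normalized Dirichlet eigenfunctions for the potential $V$. Then the problem
$$V_y=2\sum_j\xi_j\,\partial_s\big(\phi_j[V]^2\big),\qquad V|_{y=0}=V_0,$$
has a unique solution in $L^2(-L,L)$ for all $y\in\mathbb R$. This solution is isospectral and equals
$$V_0-2\partial_s^2\ln\det\Big(\delta_{ij}+(e^{y\xi_i}-1)\int_s^L\phi_i^0\phi_j^0\,ds'\Big).$$

We choose $\xi_j=1/\lambda_j$. Let $G(s,s')$ be the kernel of the inverse of the Dirichlet operator with potential $V(y,\cdot)$, and let $G_n$ be its $n$-th iterate. Put $r=G(s,s)$, $D=\int_0^yr\,dy'$ and $\Phi_j=(\phi_j,\partial_s\phi_j)^{\mathsf T}$. In the next two lemmas, $M_\pm$ are the slopes of the solutions vanishing at $\pm L$.

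**Lemma 3.1.** *The pair $(V,r)$ is a smooth solution of (2.2) on $\mathbb R\times[-L,L]$, with $r>0$ in the interior. The functions $M_\pm$ satisfy (2.6), and $\partial_y\Phi_j=B|_{z=\lambda_j}\Phi_j$. Furthermore,*

$$D=-\partial_s\ln\Delta_L,\qquad |D|\le\sum_j(e^{|y|/\lambda_j}-1)\,\phi^0_j(s)^2.\tag{3.2}$$

**Proof.** Mercer's theorem gives $r=\sum\phi_j^2/\lambda_j$, so $V_y=2r_s$. We also have $G(s,s')=\psi_-(s)\psi_+(s')$ for $s\le s'$. Here $\psi_\pm$ are positive solutions at $z=0$ that vanish at $\pm L$ and have Wronskian $1$. The product $r=\psi_+\psi_-$ satisfies the second equation of (2.2), and $w_\pm=\partial_s\ln\psi_\pm$. Since $r$ has two more $s$-derivatives than $V$ and depends smoothly on $V$, smoothness follows by iteration from $V=V_0+2\int_0^yr_s\,dy'$.

At $s=\pm L$ we have $r=0$, so the second equation of (2.4) preserves each Dirichlet condition. This proves the claim about $M_\pm$ and shows that eigenfunctions evolve into eigenfunctions. Their norms are constant, because
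$$\partial_y\int\psi^2ds=\frac1{\lambda_j}\int\big(r_s\psi^2-r(\psi^2)_s\big)ds=\frac1{\lambda_j}\int V_y\psi^2ds=\frac{\partial_y\lambda_j}{\lambda_j}\int\psi^2ds=0.$$

Let $F=\sum(e^{y/\lambda_j}-1)\phi^0_j\otimes\phi^0_j$, and let $F^{(s)}$ be its compression to $L^2(s,L)$. Then $1+F^{(s)}$ is positive and invertible, and $\Delta_L=\det(1+F^{(s)})$. Differentiation with respect to the endpoint gives
$$-\partial_s\ln\Delta_L=F(s,s)-\big\langle F(s,\cdot),(1+F^{(s)})^{-1}F(s,\cdot)\big\rangle\le F(s,s).$$
This function and $D$ both vanish at $s=L$, and both have $s$-derivative $(V-V_0)/2$. Hence they are equal. The bound in (3.2) follows for $y\ge0$, where $D\ge0$. The reflection $(y,s)\to(-y,-s)$ gives it for $y<0$. ∎

To let $L\to\infty$, we need an elementary fact about Riccati inequalities.

**(R)** *If $\omega_s\le C-\frac12\omega^2$ on $[s_0-\delta,s_0+\delta]$, where $C\ge 0$, then $|\omega(s_0)|\le\max(2\sqrt C,4/\delta)$.*

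Otherwise $\omega_s\le-\omega^2/4$ would force $\omega$ to blow up inside the interval, forwards if $\omega(s_0)<0$ and backwards if $\omega(s_0)>0$.

**Lemma 3.2.** *On each compact subset of the $(y,s)$-plane, the following hold uniformly for large $L$.*

1. *The functions $V$, $r$, $1/r$ and all their derivatives are bounded.*
2. *The functions $r$ and $w_\pm$ have bounded holomorphic extensions in $y$ to a fixed complex neighbourhood.*
3. *We have $\partial_y(w_++w_-)\le2r-c_0$ with a constant $c_0>0$.*

**Proof.** Constants below depend on the compact set, but not on $L$, $j$ or $n$.

*Step 1: bounds at $y=0$.* By (2.3) and (R), $w_\pm$ are locally bounded. Hence
$$G(s,s')+|\partial_sG(s,s')|\le C\,G(0,s')\quad\text{for all }s'\neq s.$$
Dirichlet resolvent kernels at $z<0$ are positive and are dominated by those on the line. Letting $z\uparrow0$ gives $G_n(0,0)\le\int\lambda^{-n}d\nu$.

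The eigenfunction coefficients of $G(s,\cdot)$ and $\partial_sG(s,\cdot)$ are the two components of $\Phi_j(0,s)/\lambda_j$. Positivity of the kernels therefore yields
$$\sum_j\lambda_j^{-n-2}|\Phi_j(0,s)|^2\le C\,G_{n+2}(0,0)\qquad(n\ge0).$$
Multiply by $c^n/n!$ and sum over $n$. By (2.8), for every $c>0$,

$$\sum_j\lambda_j^{-2}e^{c/\lambda_j}|\Phi_j(0,s)|^2\le C\int\lambda^{-2}e^{c/\lambda}d\nu<\infty.\tag{3.3}$$

Likewise, $r(0,s)\le C\int\lambda^{-1}d\nu<\infty$.

*Step 2: bounds for general $y$.* Since $e^a-1\le a+a^2e^a$ for $a\ge0$, Step 1 and (3.2) show that $D$ is locally bounded. The function $\omega=w_\pm-2D$ satisfies
$$\omega_s=V_0-(\omega+2D)^2\le V_0+4D^2-\tfrac12\omega^2.$$
By (R), $w_\pm$ are locally bounded, and so is $1/r=w_--w_+$.

Now (2.5) gives $\|B\|\le Cr(1+1/\lambda_j)$ at $z=\lambda_j$. Since $\int_0^yr\,dy'=D$ is bounded, Gronwall's inequality gives
$$|\Phi_j(y,s)|\le Ce^{C/\lambda_j}|\Phi_j(0,s)|.$$
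From (3.3) we obtain

$$G_{n+2}(s,s)\le n!\sum_j\lambda_j^{-2}e^{1/\lambda_j}\phi_j(y,s)^2\le C\,n!.\tag{3.4}$$

The bounds on $w_\pm$ also give $G(s,s')\ge r/C$ for $|s-s'|\le1$. Hence

$$G_2(s,s)\ge r^2/C.\tag{3.5}$$

It follows from (3.4) and (3.5) that $r$ is locally bounded.

*Step 3: derivatives in $y$.* Near $z=0$, expand
$$M_\pm=w_\pm\pm r^{-1}\sum_{n\ge0}a_n^\pm z^{n+1}.$$
Let $h_+$ and $h_-$ be the restrictions of $G(s,\cdot)/r$ to $(s,L)$ and $(-L,s)$, and let $R_\pm$ be the inverses of the Dirichlet operators on these intervals. Green's identity gives
$$M_\pm-w_\pm=\pm z\langle h_\pm,(1-zR_\pm)^{-1}h_\pm\rangle,$$
so $a_n^\pm=r\langle h_\pm,R_\pm^nh_\pm\rangle$. The kernels of $R_\pm$ lie between $0$ and $G$. Consequently,

$$0\le a_n^\pm\le G_{n+2}(s,s)/r\le C^{n+1}n!,\qquad a_0^++a_0^-=G_2(s,s)/r.\tag{3.6}$$

Substituting the expansion into (2.6), we find

$$\partial_yw_\pm=r-a_0^\pm/r,\qquad \partial_y\ln r=a_0^--a_0^+,\tag{3.7}$$

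$$\partial_ya_n^\pm=\pm\Big(\sum_{i+j=n}a_i^\pm a_j^\pm-a_{n+1}^\pm\Big)+(a_0^--a_0^+)a_n^\pm.\tag{3.8}$$

Assertion 3 follows from (3.5)–(3.7).

Give the variable $a_n^\pm$ the weight $n+1$. For a polynomial $\Pi$ in these variables, let $\|\Pi\|$ be the number obtained by replacing each coefficient by its modulus and each $a_n^\pm$ by $n!$. The right side of (3.8) has weight $n+2$ and norm at most $4(n+1)\,n!$. By the Leibniz rule, $\|\partial_y\Pi\|\le4p\|\Pi\|$ if $\Pi$ is homogeneous of weight $p$.

Thus $\partial_y^la_0^\pm$ has weight $l+1$ and norm at most $4^ll!$, and (3.6) gives
$$|\partial_y^la_0^\pm|\le4^lC^{l+1}l!.$$
Integrating (3.7) proves assertion 2.

Finally, derivatives involving $s$ are bounded by induction on their order in $s$, using
$$\partial_sw_\pm=V-w_\pm^2,\qquad r_s=r(w_++w_-),\qquad V=V_0+2\int_0^yr(w_++w_-)\,dy'.$$
This proves assertion 1. ∎

We can now describe all global solutions.

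**Theorem 3.3.** *Let $X\in C^\infty(\mathbb R)$ be real, and put $V_0=\sigma/4+2X'$. The 2-HS equation (1.3) has a global solution with the particle path $x=X(t)$ if and only if $V_0$ is admissible. This solution is unique and has the parametric form*

$$x=X(s)-\lim_{L\to\infty}(\ln\Delta_L)_s,\qquad t=s,\qquad u=x_s,\qquad\rho=\frac1{\sqrt\sigma\,x_y}.\tag{3.9}$$

*The limit is locally uniform, together with all derivatives. Every global solution arises in this way, is real analytic in $x$ for each $t$, and satisfies $m=2-u_{xx}>0$.*

*If the spectrum of $H_0$ has a positive lower bound, let $R=H_0^{-1}$ and let $P$ be the orthogonal projection onto $L^2(s,\infty)$. Then*

$$x=X(s)+y\,R(s,s)-(\ln g)_s,\qquad g=\det{}_{L^2(s,\infty)}\big(Pe^{yR}P\,e^{-yPRP}\big).\tag{3.10}$$

**Proof.** In a global solution, any particle path can be given the label $y=0$. Necessity and uniqueness then follow from Theorem 2.2.

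Suppose that $V_0$ is admissible. By Lemma 3.2, every sequence $L\to\infty$ has a subsequence along which $(V,r)$ converges in $C^\infty_{\rm loc}$. The limit solves (2.2) on $\mathbb R^2$, with $r>0$ and $V(0,\cdot)=V_0$. By Theorem 2.2 this limit is unique, so the whole family converges.

Put $x=X+D$. Then $x_y=r$ and $x_s=(V-b^2)/2=u$. With $\partial_x=r^{-1}\partial_y$, assertion 3 of Lemma 3.2 gives $u_{xx}<2$.

We must show that $y\mapsto x(y,s)$ maps onto $\mathbb R$. Suppose that $D(+\infty,s_0)<\infty$. Taylor's formula and $u_{xx}<2$ give, for $y\ge0$,
$$D_s=u-X'\le (u_x|_{y=0})\,D+D^2.$$
By comparison, $D$ is bounded on some interval $[s_0,s_0+2\delta]$, uniformly in $y\ge0$. Hence $V=V_0+2D_s$ is uniformly bounded above there. By (2.3) and (R), $1/r$ is bounded at $s_0+\delta$, uniformly in $y\ge0$. Then $D(+\infty,s_0+\delta)=\infty$, which is a contradiction. The limit $y\to-\infty$ follows by reflection.

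Thus $(y,s)\mapsto(x,t)$ is a diffeomorphism of the plane, and (3.9) is a global solution. By assertion 2 of Lemma 3.2, $x$, $u$ and $\rho$ are analytic in $y$. Since $x_y>0$, the solution is analytic in $x$.

It remains to prove (3.10). Differentiation in $y$ shows that
$$Pe^{yR}Pe^{-yPRP}-P=\int_0^yPe^{y'R}\,(1-P)RP\,e^{-y'PRP}\,dy'.$$
The operator $(1-P)RP$ has rank one, so $g$ is a well-defined Fredholm determinant. It is nonzero, since both factors are invertible on $L^2(s,\infty)$.

Let $R_L$ be the inverse of the Dirichlet operator with potential $V_0$, extended by zero. These operators are uniformly bounded and their kernels increase to that of $R$. So $R_L\to R$ strongly, and the rank-one operators $(1-P)R_LP$ converge in trace norm. The last identity, applied to $R_L$, gives
$$g=\lim_{L\to\infty}\Delta_L\exp\Big(-y\int_s^LR_L(s',s')\,ds'\Big).$$
The logarithmic $s$-derivatives on the right converge locally uniformly to $-D+yR(s,s)$. This proves (3.10). ∎

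**Remark 3.4.** Every smooth curve with $\inf X'>-\sigma/8$ is a particle path of exactly one global solution, however fast $X'$ grows or oscillates. Nonnegativity of $H_0$ alone is not enough. For $X'\equiv-\sigma/8$ we have $V_0=0$ and $d\nu=d\lambda/(2\pi\sqrt\lambda)$, so (2.8) fails.

## 4. Characterization of the multi-soliton solutions

Take $0<k_1<\dots<k_N<b$ and real constants $\delta_i$, $x_0$. Expanding the Casorati determinants of [4, Theorem 3.2] with $p_i^{-1}=k_i$ and removing gauge factors, we obtain

$$\tau_n=\sum_{I\subset\{1,\dots,N\}}\ \prod_{\substack{i,j\in I\\ i<j}}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2\prod_{i\in I}\Big(\frac{b-k_i}{b+k_i}\Big)^ne^{\theta_i},\qquad \theta_i=2k_is-\frac{k_i\,y}{b(b^2-k_i^2)}+\delta_i.$$

The smooth $N$-soliton solution is

$$x=x_0+\frac y{2b}-(\ln\tau_0)_s,\qquad t=s,\qquad u=-(\ln\tau_0)_{ss},\qquad\rho=\frac{\tau_0^2}{\tau_1\tau_{-1}}.\tag{4.1}$$

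All terms in $\tau_n$ are positive. Hence (4.1) is a global solution, and $u$, $u_x$ and $\rho-1$ decay exponentially in $x$. We include the rest state $(u,\rho)=(0,1)$ as the case $N=0$.

Conversely, consider a global solution such that, for some $\varepsilon>0$,

$$|\rho(x,0)-1|+|u_x(x,0)|\le Ce^{-\varepsilon|x|}.\tag{4.2}$$

Put $z=b^2-k^2$. At $y=s=0$, define $\mathcal M(k)=M_+(z)$ for $\operatorname{Re}k>0$ and $\mathcal M(k)=M_-(z)$ for $\operatorname{Re}k<0$. This function is holomorphic off $i\mathbb R\cup[-b,b]$.

**Lemma 4.1.** *Under (4.2), there are an integer $n\ge0$, distinct real numbers $\xi_i$ and nonzero real numbers $v_i$ such that*

$$\mathcal M(k)=-k+\sum_{i=1}^n\frac{v_i^2}{k-\xi_i}.\tag{4.3}$$

**Proof.** We work at $s=0$, where $y=2bx+O(1)$.

*Step 1: Jost solutions in $y$.* By (2.5) and (4.2), there is $\gamma>0$ such that
$$B=B_\infty+O\big((1+|z|^{-1})e^{-\gamma|y|}\big),\qquad B_\infty=-\frac1{2bz}\begin{pmatrix}0&1\\k^2&0\end{pmatrix}.$$
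The matrix $B_\infty$ has eigenvectors $(1,\mp k)^{\mathsf T}$ with eigenvalues $\pm\Lambda$, where

$$\Lambda=\frac k{2b(b^2-k^2)},\qquad\operatorname{Re}\Lambda=\frac{(b^2-|k|^2)\operatorname{Re}k}{2b|b^2-k^2|^2}.\tag{4.4}$$

Consider the Volterra equations
$$f^\pm(y)=\binom1{-k}-\int_y^{\pm\infty}e^{(B_\infty-\Lambda)(y-y')}\big(B(y')-B_\infty\big)f^\pm(y')\,dy'\qquad(\pm y\ge0).$$
Their Neumann series converge locally uniformly on
$$\Omega_\pm=\{k\ne b,-b:\ \pm\operatorname{Re}\Lambda<\gamma/2\}.$$
They give solutions $J^\pm=e^{\Lambda y}f^\pm$ of $\Psi_y=B\Psi$, holomorphic in $k\in\Omega_\pm$, whose slopes tend to $-k$ as $y\to\pm\infty$. Let $j^\pm(k)$ be these slopes at $y=0$. They are holomorphic maps from $\Omega_\pm$ to the Riemann sphere.

*Step 2: identification of $\mathcal M$.* Let $k$ lie on neither axis, and let $\mu(y)$ solve (2.6) with $\mu(0)=\mathcal M(k)$. By Lemma 2.1, $\mu(y)$ is a Weyl function for every $y$. The Herglotz property gives

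$$\operatorname{Im}\mu(y)\cdot\operatorname{Im}k<0.\tag{4.5}$$

If $\operatorname{Re}\Lambda<0$, Levinson's asymptotic theorem shows that every solution not proportional to $J^+$ has slope tending to $+k$ as $y\to+\infty$. This is excluded by (4.5). If $\operatorname{Re}\Lambda>0$, the same argument applies at $-\infty$. Therefore, off the axes,

$$\mathcal M=j^+\ \text{ where }\operatorname{Re}\Lambda<0,\qquad\mathcal M=j^-\ \text{ where }\operatorname{Re}\Lambda>0.\tag{4.6}$$

*Step 3: continuation.* By (4.6), $\mathcal M$ continues meromorphically across $(-b,0)$ and $(0,b)$. Next, (4.4) gives $|\operatorname{Re}\Lambda|\le|\operatorname{Re}k|/(2b|b^2-k^2|)$. So a thin strip around $i\mathbb R$ lies in $\Omega_+$. The part of this strip in each open quadrant is connected and contains points with $\operatorname{Re}\Lambda<0$. By the identity theorem, $\mathcal M=j^+$ on all four parts. Thus $\mathcal M$ is meromorphic on $\mathbb C\setminus\{b,-b\}$.

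By (4.5), $-\mathcal M$ is a Herglotz function of $k$. It is real and holomorphic on $\mathbb R\setminus[-b,b]$, and $\mathcal M=-k+o(1)$ as $k\to+\infty$. Hence
$$\mathcal M(k)=-k+\int_{[-b,b]}\frac{d\varsigma(\xi)}{k-\xi}$$
with a finite measure $\varsigma\ge0$. In $(-b,b)$, this measure is carried by the poles of $\mathcal M$. It remains to show that the poles do not accumulate at $\pm b$.

*Step 4: the endpoints.* Since $w_\pm\to\mp b$ as $|y|\to\infty$, there is a smooth compactly supported function $\omega(y)$ with $w_+<\omega<w_-$. Then $r(\omega-w_+)(\omega-w_-)\le-c_1<0$ on $\mathbb R$.

Let $k$ be real with $z=b^2-k^2>0$ sufficiently small. By (2.6), a real slope $\mu$ satisfies
$$(\mu-\omega)_y\le r-\omega_y-c_1/z<0\quad\text{wherever }\mu=\omega.$$
Also $\mu_y>0$ wherever $\mu\notin[w_+,w_-]$.

For $k$ near $b$, the slope of $J^-$ starts below $\omega$ at $y=-\infty$. It can neither cross $\omega$ nor escape to $-\infty$, so $j^-(k)$ is finite. For $k$ near $-b$, the slope of $J^+$ starts above $\omega$ at $y=+\infty$. As $y$ decreases, it can neither cross $\omega$ nor escape to $+\infty$, so $j^+(k)$ is finite. Thus $\varsigma$ has finite support. ∎

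Functions of the form (4.3) are those that Marchenko [18] associates with reflectionless potentials. We include a short proof of the implication we need.

**Lemma 4.2.** *If (4.3) holds, then $V_0-b^2$ decays exponentially and is reflectionless.*

**Proof.** For a symmetric matrix $Q(s)$ and a vector $v(s)$, solve
$$Q_s=-vv^{\mathsf T},\qquad v_s=Qv,\qquad Q(0)=\operatorname{diag}(\xi_i),\qquad v(0)=(v_i).$$
The matrix $K=Q^2+vv^{\mathsf T}$ is constant, so the solution is global and bounded. Moreover, $K$ is positive definite, because the $\xi_i$ are distinct and the $v_i$ are nonzero. Put
$$q=-2|v|^2,\qquad\mu=-k+v^{\mathsf T}(k-Q)^{-1}v.$$
Direct differentiation gives $\mu_s+\mu^2=q+k^2$.

For large real $|k|$, we have $\mu=-k+O(1/k)$ uniformly in $s$. So $\mu$ is the Weyl function of the potential $b^2+q$, at $+\infty$ if $k>0$ and at $-\infty$ if $k<0$. At $s=0$ it equals $\mathcal M$. The Borg–Marchenko theorem gives $V_0=b^2+q$.

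Let $Y_s=-QY$ with $Y(0)=I$. Then $Y_{ss}=KY$ and $q=-2(\ln\det Y)_{ss}$. The positive function $\det Y$ is a finite linear combination of real exponentials, so $q$ decays exponentially.

For imaginary $k\ne0$ we have $|\mu+k|\le|v|^2/|k|$, which is integrable. Hence the solution $\exp\int\mu\,ds$ is asymptotic to a multiple of $e^{-ks}$ at both ends, and the reflection coefficient vanishes. ∎

Combining the two lemmas with uniqueness gives the converse of the $N$-soliton theorem.

**Theorem 4.3.** *A global solution of the 2-HS equation (1.3) satisfies (4.2) for some $\varepsilon>0$ if and only if it is an $N$-soliton solution (4.1) for some $N\ge0$.*

**Proof.** We have seen that (4.1) satisfies (4.2). Conversely, assume (4.2). By Lemmas 4.1 and 4.2, $V_0-b^2$ is an exponentially decaying reflectionless potential.

By inverse scattering theory [21, 22], such a potential equals $-2(\ln\tau_0)_{ss}|_{y=0}$ for some real $\delta_i$ and some $0<k_1<\dots<k_N$, where $-k_i^2$ are its eigenvalues. If $N\ge1$, then $H_0\ge0$ gives $k_N\le b$. The ground state has no zeros and $\nu(\{0\})=0$, so in fact $k_N<b$.

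For a suitable $x_0$, the given solution and (4.1) therefore share a particle path. They coincide by Theorem 3.3. ∎

**Corollary 4.4.** *Let $(u_0,\rho_0)$ be smooth with $\inf\rho_0>0$. Assume one of the following.*

1. *The pair $(u_0,\rho_0)$ is not real analytic.*
2. *The pair satisfies (4.2) but is not the initial value of a solution (4.1), even after a constant is added to $u_0$.*

*Then (1.1) has no smooth solution on $\mathbb R^2$ with these initial data for which $u$ is bounded on bounded time intervals.*

**Proof.** The characteristics of such a solution would define diffeomorphisms of $\mathbb R$ for all $t$. The density would stay positive, with infinite mass on both half-lines. A change of frame (1.2) with $a(0)=0$ would then give a global solution, contradicting Theorem 3.3 or Theorem 4.3. ∎

**Remark 4.5.** The first case covers every nonzero smooth compactly supported perturbation of $N$-soliton data that keeps $\rho_0$ positive, however small it is.

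## 5. Concluding remarks

We have shown that the global solutions of the 2-HS equation correspond one-to-one to admissible Schrödinger potentials, through the path of the particle passing through the origin. Formulas (3.9) and (3.10) extend the representation $x=y-(\ln g)_s$ of [4] from reflectionless potentials to all admissible ones. Within this class, the smooth multi-solitons are exactly the exponentially localized solutions.

The results concern smooth single-valued solutions, so they do not cover loop solitons. They also depend on the sign of the coupling, since the functions $w_\pm$ are not real when $\sigma<0$. We have not determined the weakest decay under which Theorem 4.3 holds. Another open question is whether the discrete equations of [6, 7] admit a similar classification.
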